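# The forbidden pairs for dominating cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiba, Furuya and Tsuchiya conjectured a characterization of the pairs of forbidden induced subgraphs that force a dominating cycle in a 2-connected graph. They proved six of its seven cases. We prove the remaining case, $\{K_{1,3}^*,Z_1\}$, and hence the conjecture. It follows from a general theorem on cycles that meet every member of an arbitrary family of connected sets. We also show that every pair outside the conjectured list admits 2-connected graphs in which each cycle leaves an arbitrarily large component. Finally, we characterize the pairs that force a dominating *longest* cycle. This second list is strictly smaller: it does not contain $\{K_{1,3}^*,Z_1\}$.

## 1. Introduction

Graphs are finite and simple. A cycle is *dominating* if it contains an end of every edge. We write $F\prec G$ if $G$ has an induced subgraph isomorphic to $F$. A graph $G$ is *$\mathcal H$-free* if no $F\in\mathcal H$ satisfies $F\prec G$. A *forbidden pair* is a set of two connected graphs, each of order at least 3. We write $\mathcal H\le\mathcal H'$ if every member of $\mathcal H'$ has an induced subgraph in $\mathcal H$. In that case every $\mathcal H$-free graph is $\mathcal H'$-free.

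Let $P_n$ be the path on $n$ vertices, let $K_4^-$ be $K_4$ minus an edge, and let $\vee$ denote the join. For $i,j,k\ge1$, the *spider* $S_{i,j,k}$ consists of three paths of lengths $i,j,k$ with one common end. For $i,j,k\ge0$, the graph $N_{i,j,k}$ is a triangle with pendant paths of lengths $i,j,k$ at its three vertices. In both cases the three paths are called *arms*. Put
$$Z_i=N_{i,0,0},\qquad B_{i,j}=N_{i,j,0},\qquad K_{1,3}^*=S_{2,2,2},\qquad K_{1,3}^{**}=S_{1,2,2},$$
$$W=K_1\vee 3K_2,\qquad W^*=K_1\vee(K_1\cup 2K_2).$$
The relevant pairs are
$$\mathcal H_1=\{K_{1,3},Z_4\},\quad \mathcal H_2=\{K_{1,3},B_{1,2}\},\quad \mathcal H_3=\{K_{1,3},N_{1,1,1}\},\quad \mathcal H_4=\{P_4,W\},$$
$$\mathcal H_5=\{K_{1,3}^*,Z_1\},\quad \mathcal H_6=\{P_5,W^*\},\quad \mathcal H_7=\{P_5,K_4^-\},\quad \mathcal H_5'=\{K_{1,3}^{**},Z_1\}.$$

### Previous results

The best previous results are due to Chiba, Furuya and Tsuchiya.

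**Theorem A** ([1]). *Let $\mathcal H$ be a forbidden pair. If every sufficiently large 2-connected $\mathcal H$-free graph has a dominating cycle, then $\mathcal H\le\mathcal H_i$ for some $i\in\{1,\dots,7\}$.*

**Theorem B** ([1] for $\mathcal H_1,\dots,\mathcal H_4,\mathcal H_5'$; [2] for $\mathcal H_6,\mathcal H_7$). *If $\mathcal H$ is one of $\mathcal H_1,\mathcal H_2,\mathcal H_3,\mathcal H_4,\mathcal H_5',\mathcal H_6,\mathcal H_7$, then every 2-connected $\mathcal H$-free graph has a longest cycle that is dominating.*

The converse of Theorem A is Conjecture 2 of [1]. The remaining pair $\mathcal H_5$ is explicitly left open in [2, Remark 1], and to my knowledge it has remained open since.

### New results

To *attach an edge at a vertex $c$* means to add two new adjacent vertices and join $c$ to one or both of them. Let $\mathcal T$ consist of the following eight graphs:

- the four graphs obtained from a single vertex by attaching three edges at it;
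- the four graphs obtained from a triangle by attaching one edge at each vertex.

**Theorem 1.** *Every 2-connected $\mathcal T$-free graph has a dominating cycle. In particular, this holds for every 2-connected $\{K_{1,3}^*,Z_2,W\}$-free graph, and hence for every 2-connected $\{K_{1,3}^*,Z_1\}$-free graph.*

This proves the conjecture. The resulting characterization is stated next. Its implication (c)$\Rightarrow$(d) also strengthens Theorem A.

**Theorem 2.** *For a forbidden pair $\mathcal H$, the following are equivalent.*

- (a) *Every 2-connected $\mathcal H$-free graph has a dominating cycle.*
- (b) *Every sufficiently large 2-connected $\mathcal H$-free graph has a dominating cycle.*
- (c) *There is an integer $\lambda$ such that every 2-connected $\mathcal H$-free graph $G$ has a cycle $C$ for which all components of $G-V(C)$ have fewer than $\lambda$ vertices.*
- (d) *$\mathcal H\le\mathcal H_i$ for some $i\in\{1,\dots,7\}$.*

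All earlier cases were proved by finding a dominating longest cycle. For $\mathcal H_5$ such a cycle need not exist.

**Theorem 3.**

- (i) *For every $t\ge2$ there is a 2-connected $\{K_{1,3}^*,K_3\}$-free graph of order $9t$ containing a $t$-vertex path that is disjoint from every longest cycle.*
- (ii) *Let $\mathcal H$ be a forbidden pair. Every 2-connected $\mathcal H$-free graph has a dominating longest cycle if and only if $\mathcal H\le\mathcal H_5'$ or $\mathcal H\le\mathcal H_i$ for some $i\in\{1,2,3,4,6,7\}$.*

Theorem 1 comes from a result about arbitrary 2-connected graphs. A vertex set is *connected* if it is nonempty and induces a connected subgraph. We identify components with their vertex sets. For a set $X$, let $N(X)$ be the set of vertices outside $X$ that have a neighbour in $X$. Two sets are *remote* if they are disjoint and no edge joins them.

A *tripod* $(A;X_1,X_2,X_3)$ consists of four pairwise disjoint connected sets such that the *legs* $X_1,X_2,X_3$ are pairwise remote and
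$$|N(X_i)\cap A|=1\qquad(i=1,2,3).$$
The vertex of $N(X_i)\cap A$ is the *root* of $X_i$. Different legs may have the same root.

**Theorem 4.** *Let $G$ be 2-connected, and let $\mathcal F$ be any family of connected sets in $G$. Then some cycle meets every member of $\mathcal F$, or $G$ has a tripod in which each leg contains a member of $\mathcal F$.*

Theorem 4 generalizes two classical results.

- Taking all singletons gives the theorem of Duffus, Gould and Jacobson [5] that 2-connected $\{K_{1,3},N_{1,1,1}\}$-free graphs are Hamiltonian (see Corollary 6).
- Taking all connected sets of order $\lambda$ gives the 2-connected case of a theorem of Veldman [6]: if no three such sets are pairwise remote, then some cycle meets them all.

Step 1 of the proof below adapts Veldman's extension [6] of the Chvátal–Erdős crossing argument [3]. The additional idea is to apply it to every member of a minimal family that no cycle meets. This makes each member have exactly two neighbours.

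Theorem B is used only for the previously known sufficiency statements in Theorems 2 and 3(ii). The proofs of Theorems 1, 3(i) and 4 are self-contained.

## 2. Proof of Theorem 4

Call a connected set *heavy* if it contains a member of $\mathcal F$. Suppose that no cycle meets every member of $\mathcal F$, and that no tripod has three heavy legs.

An *obstruction* is a family of heavy sets such that no cycle meets all of them. Thus $\mathcal F$ is an obstruction. Choose an obstruction $\mathcal O$ so that

- **(O1)** $|\mathcal O|$ is minimum;
- **(O2)** subject to (O1), the number of $X\in\mathcal O$ with $|N(X)|\ne2$ is minimum.

Since $G$ has a cycle, $\mathcal O$ is nonempty.

Fix an arbitrary $X\in\mathcal O$ and put $\mathcal M=\mathcal O\setminus\{X\}$. Call a cycle *admissible* if it meets every member of $\mathcal M$. Admissible cycles exist by (O1), and each of them avoids $X$. Choose an admissible cycle $C$ for which the component $H$ of $G-V(C)$ containing $X$ is as small as possible. The set $H$ is heavy, and
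$$\text{no admissible cycle both meets $H$ and contains $N(H)$.}\tag{$*$}$$
Indeed, for such a cycle $C'$, the component of $G-V(C')$ containing $X$ would be a proper subset of $H$.

Orient $C$, and let $u_1,\dots,u_k$ be the vertices of $N(H)$ in cyclic order, with indices modulo $k$. By 2-connectivity, $k\ge2$. Write $C[x,y]$ for the forward arc from $x$ to $y$, and let $I_i$ be the set of internal vertices of $C[u_i,u_{i+1}]$. For $i\ne j$, fix a $u_i$–$u_j$ path $P_{ij}$ whose interior is a nonempty subset of $H$.

**Step 1.** *There are sets $M_i\in\mathcal M$ and connected sets $D_i\supseteq M_i$, for $1\le i\le k$, such that $D_i\cap V(C)\subseteq I_i$, $u_i\in N(D_i)$, and $H,D_1,\dots,D_k$ are pairwise remote.*

Replace $C[u_i,u_{i+1}]$ by $P_{i,i+1}$. The resulting cycle meets $H$ and contains $V(C)\setminus I_i$, which includes $N(H)$. By $(*)$ it misses some $M\in\mathcal M$. Therefore
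$$\emptyset\ne M\cap V(C)\subseteq I_i.$$
So we can choose a shortest initial segment $J_i$ of $I_i$ for which some $M_i\in\mathcal M$ satisfies $M_i\cap V(C)\subseteq J_i$. The segment $J_i$ is nonempty because $C$ is admissible.

Let $D_i$ be the component of $G-(V(C)\setminus J_i)$ containing $J_i$. Then $M_i\subseteq D_i$, $D_i\cap V(C)=J_i$, and $u_i\in N(D_i)$. The set $H$ is a different component of the same graph, so $H$ and $D_i$ are remote.

Suppose that $D_i$ and $D_j$ are not remote, where $i\ne j$. Then $G[D_i\cup D_j]$ is connected. It therefore contains a path from $J_i$ to $J_j$ with no internal vertex on $C$. Call any such path in $G$ a *link*. A link avoids $N(H)$, and hence avoids $H$.

Consider a link $R$ with ends $p\in J_i$ and $q\in J_j$. Let $J_i'$ be the part of $J_i$ strictly before $p$, and let $J_j'$ be the part of $J_j$ strictly before $q$. Choose $R$ to minimize $|J_i'|+|J_j'|$. Then
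$$C'=P_{ij}\cup C[p,u_j]\cup R\cup C[q,u_i]$$
is a cycle. It meets $H$ and contains $V(C)\setminus(J_i'\cup J_j')$, which includes $N(H)$. By $(*)$ it misses some $M\in\mathcal M$, so
$$M\cap V(C)\subseteq J_i'\cup J_j'.$$
By the minimality of $J_i$ and $J_j$, the set $M$ meets both $J_i'$ and $J_j'$. As $M$ is connected, $G[M]$ contains a link from $J_i'$ to $J_j'$. This contradicts the choice of $R$ and proves Step 1.

**Step 2.** *We have $k=2$.*

Each $D_i$ is heavy, since it contains $M_i$. If $u_i$ had a neighbour in $D_j$ for some $j\ne i$, then $(\{u_i\};H,D_i,D_j)$ would be a tripod with heavy legs. Thus $N(D_j)\cap N(H)=\{u_j\}$ for every $j$. If $k\ge3$, it follows that
$$(H\cup\{u_1,u_2,u_3\};\,D_1,D_2,D_3)$$
is a tripod with heavy legs. Hence $k=2$.

**Step 3.** *Every member of $\mathcal O$ has exactly two neighbours.*

An admissible cycle meets $M_1$, which lies outside $H\cup N(H)$. If it also meets $H$, it must contain both vertices of $N(H)$, contrary to $(*)$. Therefore $\mathcal M\cup\{H\}$ is an obstruction, and it has the same cardinality as $\mathcal O$.

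Since $|N(H)|=2$, condition (O2) gives $|N(X)|=2$. The member $X\in\mathcal O$ was arbitrary, so Step 3 follows.

**Step 4.** *The final contradiction.*

Keep the notation above for one fixed $X$. The heavy sets $H,M_1,M_2$ are pairwise remote. By Steps 2 and 3,
$$|N(H)|=|N(M_1)|=|N(M_2)|=2.$$
Also, $\emptyset\ne M_i\cap V(C)\subseteq I_i$ for $i=1,2$.

For $j=1,2$, let $A_j$ be the vertex set of the maximal arc of $C$ that contains $u_j$ and avoids $M_1\cup M_2$. This arc is bounded on one side by a vertex of $M_1$ in $I_1$, and on the other by a vertex of $M_2$ in $I_2$. Thus $A_1$ and $A_2$ are disjoint, and each meets all three sets $N(H),N(M_1),N(M_2)$.

Consequently $A_1$ contains exactly one vertex of each of these three sets. So $(A_1;H,M_1,M_2)$ is a tripod with heavy legs, a contradiction. $\square$

## 3. Proof of Theorem 1

We pass from tripods to induced subgraphs by a standard shortest-path argument.

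**Lemma 5.** *Let $(A;X_1,X_2,X_3)$ be a tripod in $G$, and let $x_i\in X_i$ be adjacent to the root $a_i$ of $X_i$. Then $G[A\cup\{x_1,x_2,x_3\}]$ contains an induced $S_{l,m,n}$ or $N_{l,m,n}$, with $l,m,n\ge1$, whose leaves are $x_1,x_2,x_3$.*

*Proof.* Work in the connected graph $G[A\cup\{x_1,x_2,x_3\}]$, in which each $x_i$ has degree 1. Let $P$ be a shortest $x_1$–$x_2$ path. It avoids $x_3$. Let $Q$ be a shortest path from $x_3$ to $N(V(P))$, and let $q$ be its last vertex.

Both paths are induced, they are disjoint, and $q$ is the only vertex of $Q$ with a neighbour on $P$. Let $p,p'$ be the first and last neighbours of $q$ on $P$. They are internal vertices of $P$, since $x_1$ and $x_2$ have degree 1.

If $p=p'$, then $V(P)\cup V(Q)$ induces a spider with centre $p$. Otherwise $q\ne x_3$. Take $Q$ together with the subpaths of $P$ from $x_1$ to $p$ and from $p'$ to $x_2$. If $pp'$ is an edge, their vertices induce an $N_{l,m,n}$ with triangle $pp'q$. If not, they induce a spider with centre $q$. $\square$

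*Proof of Theorem 1.* Let $G$ be 2-connected with no dominating cycle. Apply Theorem 4 to the family of all pairs of adjacent vertices. We obtain a tripod whose legs each have at least two vertices.

Choose $x_i$ as in Lemma 5, and let $y_i\in X_i$ be a neighbour of $x_i$. Let $F$ be the induced subgraph given by the lemma. The vertices $y_1,y_2,y_3$ are pairwise nonadjacent. The only neighbours of $y_i$ in $F$ are $x_i$ and possibly $a_i$.

Take the centre or the triangle of $F$. On each arm of length at least 2, add the next two vertices. On each arm of length 1, add $x_i$ and $y_i$. These vertices induce a member of $\mathcal T$. This proves the first assertion.

Every member of $\mathcal T$ other than $K_{1,3}^*$ and $W$ contains an induced $Z_2$:

- In a 7-vertex member, take one pendant triangle and one pendant path.
- In a 9-vertex member with a pendant path, take that path and the central triangle.
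- In the remaining member, take one pendant triangle, a second central vertex, and a noncentral neighbour of that vertex.

Thus every $\{K_{1,3}^*,Z_2,W\}$-free graph is $\mathcal T$-free. Finally, $Z_1\prec Z_2$ and $Z_1\prec W$, which gives the last assertion. $\square$

The same argument gives a distance version. Its case $r=1$ is the Duffus–Gould–Jacobson theorem. The corresponding statement for paths in connected graphs is due to Cichacz, Hilaire, Masařík, Masaříková and Milanič [4].

**Corollary 6.** *For every $r\ge1$, every 2-connected $\{S_{r,r,r},N_{r,r,r}\}$-free graph has a cycle at distance less than $r$ from every vertex.*

*Proof.* Suppose there is no such cycle. Apply Theorem 4 to the balls of radius $r-1$. Each leg $X_i$ of the resulting tripod contains such a ball, with centre $z_i$ say. Its root $a_i$ lies outside that ball. So a shortest $a_i$–$z_i$ path in $G[X_i\cup\{a_i\}]$ is induced and has length at least $r$.

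Apply Lemma 5 with $x_i$ the second vertex of this path, and extend the three arms along these paths. The resulting induced subgraph contains an induced $S_{r,r,r}$ or $N_{r,r,r}$, a contradiction. $\square$

## 4. Proof of Theorem 2

Theorem 1 and Theorem B give (d)$\Rightarrow$(a). The implication (a)$\Rightarrow$(b) is trivial. For (b)$\Rightarrow$(c), take $\lambda\ge2$ larger than the order of every exceptional graph.

It remains to prove (c)$\Rightarrow$(d). We follow the scheme of the proof of Theorem A in [1]. Some examples there have a cycle that leaves only a single edge, so we replace them.

### Test graphs

Assume (c). Fix $s\ge\max\{\lambda,4\}$ that is also at least the order of each member of $\mathcal H$.

Each test graph has a *frame* on vertices $u_1,u_2,u_3,v_1,v_2,v_3$, of one of two kinds:

- In a *small* frame, $u_1=u_2=u_3=u$ and $v_1=v_2=v_3=v$, with $u\ne v$.
- In a *large* frame, $u_1u_2u_3$ and $v_1v_2v_3$ are disjoint triangles.

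We add three pairwise remote connected *pieces* $Y_1,Y_2,Y_3$ with $N(Y_i)=\{u_i,v_i\}$. A piece is *full* if all its vertices are adjacent to both $u_i$ and $v_i$.

| Graph | Frame | Edges $u_iv_i$ | Pieces |
|---|---|---|---|
| $G_1$ | small | absent | $P_s$, with one end joined to $u_i$ and the other to $v_i$ |
| $G_2$ | large | absent | as in $G_1$ |
| $G_3$ | large | present | full $K_s$ |
| $G_4$ | large | absent | full $K_s$ |
| $G_5$ | small | present | full $K_s$ |
| $G_6$ | small | absent | full $K_s$ |
| $G_7$ | small | absent | full $K_{1,s}$ |
| $G_8$ | small | absent | $K_{1,s}$, with its leaves joined to both $u$ and $v$ |
| $G_9$ | small | absent | two full copies of $K_s$, and one $K_{1,s}$ with its centre joined to $u$ and its leaves to $v$ |

All nine graphs are 2-connected. A cycle meeting all three pieces would traverse each $Y_i$ exactly once, between $u_i$ and $v_i$, and would use no edge $u_iv_i$. It would therefore pass between $\{u_1,u_2,u_3\}$ and $\{v_1,v_2,v_3\}$ exactly three times. This is impossible by parity.

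So every cycle misses a piece, and each piece has at least $\lambda$ vertices. By (c), **each $G_j$ has an induced subgraph in $\mathcal H$.**

We need the following facts.

**(F1)** *A connected induced subgraph of $G_1$ on at most $s$ vertices is a path or a spider. One of $G_2$ is a path or some $N_{i,j,k}$.*

Such a subgraph is too small to meet both sides of the frame.

**(F2)** *The graphs $G_2,G_3,G_4$ are $K_{1,3}$-free. Moreover, $G_3$ is $\{P_7,N_{1,1,2},B_{1,3}\}$-free, and $G_4$ is $B_{2,2}$-free* (cf. [1, Lemma 2]).

In these three graphs every neighbourhood is covered by two cliques, which gives the first statement.

The graph $G_3$ is the line graph of the bipartite graph $R$ obtained from $K_{2,3}$ by adding $s$ pendant edges at each vertex of degree 2. An induced $P_7$, $N_{1,1,2}$ or $B_{1,3}$ in $G_3$ would correspond to a subgraph $P_8$, $S_{2,2,3}$ or $S_{1,2,4}$ of $R$. Each of these trees has two colour classes of size 4, whereas $R$ has a colour class of size 3.

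No two vertices of $B_{2,2}$ have the same closed neighbourhood. So an induced copy in $G_4$ uses at most one vertex $y_i$ of each piece. Its triangle is then a frame triangle, say $u_1u_2u_3$. Its two nontrivial arms must be $u_iy_iv_i$ and $u_jy_jv_j$. But $v_iv_j$ is an edge.

**(F3)** *The graphs $G_5,G_6,G_7$ are $P_4$-free. Also, $G_5$ is $C_4$-free and $G_7$ is $K_4$-free.*

This is immediate from $G_5=K_2\vee3K_s$, $G_6=2K_1\vee3K_s$ and $G_7=2K_1\vee3K_{1,s}$.

**(F4)** *The graph $G_8$ is bipartite. If a path or spider $T$ satisfies $T\prec G_8$, then $T\prec K_{1,3}^*$.*

Call two vertices *twins* if they have the same open neighbourhood. The graph $G_8$ arises from $K_{1,3}^*$ by adding twins of its non-leaf vertices. So it is bipartite, and each of its twin-free induced subgraphs is an induced subgraph of $K_{1,3}^*$.

A path or spider with twins is $P_3$ or some $S_{1,1,k}$. It therefore suffices to exclude $S_{1,1,3}$. Since $P_5$ is twin-free, the ends of any induced $P_5$ in $G_8$ are centres of pieces. The twin leaves of an induced $S_{1,1,3}$ would thus be two such centres with a common neighbour. No such pair exists.

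**(F5)** *The graph $G_9$ is $\{P_5,W\}$-free.*

It arises from $C_5$ by substituting $2K_s$ and $sK_1$ for two vertices. These three graphs are $P_5$-free. Substitution preserves this property, because $P_5$ has no nontrivial module. Also, no neighbourhood in $G_9$ contains an induced $3K_2$, so $G_9$ is $W$-free.

### Identifying the pair

If $P_3\in\mathcal H$, then $\mathcal H\le\mathcal H_1$. Assume from now on that $P_3\notin\mathcal H$.

**Case 1: $\mathcal H=\{K_{1,3},S\}$.** By (F2), $S$ is an induced subgraph of each of $G_2,G_3,G_4$. By (F1), it is a path or some $N_{i,j,k}$. Now (F2) leaves the following possibilities.

- If $S$ is a path, then $S\prec P_6\prec Z_4$.
- If $S=Z_i$ with $i\ge0$, then $i\le4$, because $P_7\prec Z_5$.
- If $S$ has exactly two nontrivial arms, then $S=B_{1,1}$ or $S=B_{1,2}$.
- If $S$ has three nontrivial arms, then $S=N_{1,1,1}$.

Thus $\mathcal H\le\mathcal H_i$ for some $i\le3$.

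**Case 2: $K_{1,3}\notin\mathcal H$.** By (F1) for $G_1$, we can write $\mathcal H=\{T,S\}$ with $T$ a path or a spider. Since $T$ is neither $P_3$ nor $K_{1,3}$, we have $P_4\prec T$. By (F3), $S$ is a $\{P_4,C_4,K_4\}$-free induced subgraph of $G_6$.

Fix a copy of $S$ in $G_6$.

- If it contains both $u$ and $v$, its other vertices lie in one piece and number at most two. So $S=K_4^-$.
- If it contains exactly one of $u,v$, it has at most two vertices in each piece. So $S\prec W$.
- If it contains neither, then $S=K_3\prec W$.

Since $S$ is neither $P_3$ nor $K_{1,3}$, it contains a triangle. As $G_8$ is bipartite, $T\prec G_8$. Hence $T\prec K_{1,3}^*$ by (F4).

Suppose that $T$ is a spider. Then $S\prec G_2$ by (F2). So $S$ is a $P_4$-free graph of the form $N_{i,j,k}$, which gives $S\prec Z_1$. Hence $\mathcal H\le\mathcal H_5$.

Otherwise $T$ is $P_4$ or $P_5$.

- If $S=K_4^-$, then $\mathcal H\le\mathcal H_7$.
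- If $S\prec W$ and $T=P_4$, then $\mathcal H\le\mathcal H_4$.
- If $S\prec W$ and $T=P_5$, then $S\ne W$ by (F5). Hence $S\prec W^*$ and $\mathcal H\le\mathcal H_6$.

This proves (d). $\square$

## 5. Proof of Theorem 3

### Part (i)

Define a graph $F_t$ as follows. Start with vertices $v_0,\dots,v_t$. For each $1\le i\le t$, add six new vertices, the two paths
$$v_{i-1}\,a_i\,b_i\,c_i\,v_i\qquad\text{and}\qquad v_{i-1}\,a_i'\,b_i'\,c_i'\,v_i,$$
and the edge $b_ib_i'$. Finally, add a path $v_0z_1\cdots z_tv_t$ with new internal vertices.

Obtain $L_t$ from $F_t$ by adding, for each $1\le i\le t-1$, a vertex $v_i'$ with the same open neighbourhood as $v_i$. The graph $L_t$ is triangle-free and has $9t$ vertices. Put $Q=\{z_1,\dots,z_t\}$.

The cycle
$$v_0a_1b_1c_1v_1\cdots v_{t-1}a_tb_tc_tv_t\,c_t'b_t'a_t'v_{t-1}'\cdots v_1'c_1'b_1'a_1'v_0$$
contains all $8t$ vertices of $L_t-Q$. The path $v_0z_1\cdots z_tv_t$ is an ear of this cycle, so $L_t$ is 2-connected.

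*The graph $L_t$ is $K_{1,3}^*$-free.* Since $K_{1,3}^*$ has no twins, an induced copy uses at most one of $v_i,v_i'$ for each $i$. We may therefore assume that the copy lies in $F_t$. Its centre has degree at least 3, so it is some $v_i$, $b_i$ or $b_i'$.

- Suppose that the centre is $v_i$. Its three neighbours in the copy include the pair $a_{i+1},a_{i+1}'$ or the pair $c_i,c_i'$. These vertices have degree 2 in $F_t$. The corresponding leaves are therefore $b_j,b_j'$ for some $j$, and they are adjacent.
- Suppose that the centre is $b_i$; the case of $b_i'$ is symmetric. Two arms must be $b_ia_iv_{i-1}$ and $b_ic_iv_i$. The third ends in $a_i'$ or $c_i'$, which is adjacent to $v_{i-1}$ or $v_i$, respectively.

In neither case is the copy induced.

*Every cycle meeting $Q$ has length less than $8t$.* Such a cycle consists of $v_0z_1\cdots z_tv_t$ and a $v_0$–$v_t$ path $P$ in $L_t-Q$. Put
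$$R_0=\{v_0,a_1,a_1'\},\qquad R_t=\{c_t,c_t',v_t\},$$
$$R_i=\{c_i,c_i',v_i,v_i',a_{i+1},a_{i+1}'\}\qquad(1\le i\le t-1).$$
The sets
$$R_0,\ \{b_1,b_1'\},\ R_1,\ \dots,\ \{b_t,b_t'\},\ R_t$$
partition $V(L_t)\setminus Q$. Consecutive sets are joined by exactly two edges, and nonconsecutive sets by none.

Each such pair of edges is an edge cut of $L_t-Q$ separating $v_0$ from $v_t$. So $P$ uses an odd number of them, hence exactly one. It follows that $P$ meets each $R_i$ in a single subpath.

For $1\le i\le t-1$, the set $R_i$ induces $K_{2,4}$, which has no spanning path. The sets $R_0$ and $R_t$ induce copies of $P_3$ whose middle vertices are the ends of $P$. Thus $P$ misses a vertex in each of the $t+1$ sets $R_0,\dots,R_t$. The cycle has length at most
$$9t-(t+1)=8t-1.$$
Since $L_t$ has a cycle of length $8t$, every longest cycle avoids the path $z_1\cdots z_t$.

### Part (ii)

Sufficiency is Theorem B. Conversely, suppose that every 2-connected $\mathcal H$-free graph has a dominating longest cycle. By Theorem 2, we may assume that $\mathcal H\le\mathcal H_5$.

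If $P_3\in\mathcal H$, then $\mathcal H\le\mathcal H_5'$. Otherwise $\mathcal H=\{T,S\}$ with $T\prec K_{1,3}^*$ and $S\in\{K_3,Z_1\}$. Part (i) shows that $T\ne K_{1,3}^*$. A proper subtree of $K_{1,3}^*$ omits a leaf, so $T\prec K_{1,3}^{**}$. Hence $\mathcal H\le\mathcal H_5'$. $\square$

## References

1. S. Chiba, M. Furuya and S. Tsuchiya, *Forbidden pairs and the existence of a dominating cycle*, Discrete Math. 338 (2015); arXiv:1502.02159.
2. S. Chiba, M. Furuya and S. Tsuchiya, *Dominating cycles and forbidden pairs containing $P_5$*, Graphs Combin. 32 (2016); arXiv:1502.02933.
3. V. Chvátal and P. Erdős, *A note on Hamiltonian circuits*, Discrete Math. 2 (1972), 111–113.
4. S. Cichacz, C. Hilaire, T. Masařík, J. Masaříková and M. Milanič, *Path eccentricity and forbidden induced subgraphs*, arXiv:2503.15747.
5. D. Duffus, R. J. Gould and M. S. Jacobson, *Forbidden subgraphs and the Hamiltonian theme*, in: The Theory and Applications of Graphs, Wiley, 1981, 297–316.
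6. H. J. Veldman, *Existence of $D_\lambda$-cycles and $D_\lambda$-paths*, Discrete Math. 44 (1983), 309–316.

Numbered statements in [1] and [2] are cited from the arXiv versions.
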